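\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[text={5.8in,8.4in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Point source inverse backscattering]{Point source inverse backscattering for a buried inhomogeneity}
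\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse problem of recovering a refractive index from zero-offset data, that is, from the echo of a point source recorded only at the position of that source. The problem is nonlinear and formally determined, and the known uniqueness results for problems of this type require smallness, ordering or angular control of the coefficients. We prove global uniqueness for an inhomogeneity buried under the flat interface between two different homogeneous media in $\R^3$, from data on an arbitrarily small patch of the interface and an arbitrarily short band of frequencies. The inhomogeneity may be large and merely bounded. We assume an explicit nondegeneracy condition, which holds for every nonzero contrast of one sign and for every absorbing contrast, and we assume nothing of this kind on the competing medium. The result also holds for a homogeneous background in even dimensions. The proof turns the logarithm in the low frequency behavior of the Green function into an independent complex variable. Large values of this variable isolate a triangular sequence of linear equations for the moments of the inhomogeneity.
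\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{The acoustic equation with a point source}
We write $x=(x',x_d)$ for points of $\R^d$, think of $x_d$ as depth, and set
$$\Sigma=\{x_d=0\},\qquad \R^d_+=\{x_d>0\}.$$
The background refractive index $n_0$ is known and is of one of two types.
\begin{itemize}
\item[(A)] \emph{Two media in three dimensions:} $d=3$, $n_0=1$ for $x_3>0$ and $n_0=a$ for $x_3<0$, where $a>0$ and $a\neq1$.
\item[(B)] \emph{One medium in even dimensions:} $d\geq2$ is even and $n_0\equiv1$.
\end{itemize}
A \emph{contrast} is a complex valued function $q\in L^\infty(\R^d)$ with compact support in $\R^d_+$. The wave generated by a point source at $x\in\Sigma$ is the outgoing solution of
\begin{equation}\label{helm}
-\Delta u-k^2(n_0+q)\,u=\delta_x\quad\text{on }\R^d.
\end{equation}

We interpret \eqref{helm} through the Lippmann--Schwinger equation. Fix a bounded open set $D$, with closure in $\R^d_+$, that contains the supports of the contrasts under discussion. We use the bilinear pairing $\la u,v\ra=\int_Duv\,dy$. A kernel $K(x,y)$ and its integral operator on $L^2(D)$ are denoted by the same letter, and $K^x=K(x,\cdot)$.

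For $\im k>0$, let $G_k(x,y)$ be the kernel of $(-\Delta-k^2n_0)^{-1}$. Explicit formulas are recalled in Appendix~\ref{app}. They show that the compact operator $G_k$ and the functions $G_k^x\in L^2(D)$, $x\in\Sigma$, are holomorphic in $k$ and extend continuously to $k>0$. We call $k$ \emph{admissible} for $q$ if $I-k^2G_kq$ is invertible on $L^2(D)$. All sufficiently small $k$ are admissible. For admissible $k$, the solution of \eqref{helm} is given on $D$ by $u=(I-k^2G_kq)^{-1}G_k^x$, and its scattered part is $k^2\int_DG_k(\cdot,y)q(y)u(y)\,dy$.

\subsection{The inverse problem and our main result}
We record the scattered wave only at the point where it was emitted.

\begin{definition}[Zero-offset data]
For $x\in\Sigma$ and admissible $k$, the \emph{echo} of $q$ is
\begin{equation}\label{echo}
\E_q(x,k)=k^2\,\big\la q\,(I-k^2G_kq)^{-1}G_k^x,\,G_k^x\big\ra .
\end{equation}
\end{definition}

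The point source inverse backscattering problem asks whether $\E_q$ determines $q$. Both are functions of $d$ variables, and $\E_q$ contains multiple scattering of all orders.

To state our assumption, we introduce finite dimensional spaces $\mathcal H_\ell$, $\ell=0,1,2,\ldots$. In case (A), $\mathcal H_\ell$ consists of the harmonic polynomials $h$ for which $h|_\Sigma$ and $\p_3h|_\Sigma$ both have degree at most $\ell$. In case (B), it consists of the harmonic polynomials of degree at most $\ell$.

\begin{definition}\label{nondeg}
A contrast $q$ is \emph{nondegenerate} if the bilinear form
$$(h,\tilde h)\mapsto\int q\,h\,\tilde h\,dy$$
is nondegenerate on $\mathcal H_\ell$ for every $\ell\geq0$ and, in case (A), $\int q\,y_3^2\,dy\neq0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let the background be of type {\rm(A)} or {\rm(B)}, and let $q_1,q_2$ be contrasts. Let $\mathcal O$ be a nonempty open subset of $\Sigma$. Let $\mathcal I$ be a nonempty open interval of $(0,\infty)$, or of $i(0,\infty)$, whose points are admissible for $q_1$ and $q_2$. Suppose that
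\begin{equation}\label{data}
\E_{q_1}(x,k)=\E_{q_2}(x,k)\quad\text{for all }(x,k)\in\mathcal O\times\mathcal I.
\end{equation}
If $q_1$ is nondegenerate, then $q_1=q_2$ almost everywhere. In particular, this conclusion holds whenever
\begin{equation}\label{sign}
\re(e^{i\theta}q_1)\geq0\quad\text{and}\quad\re(e^{i\theta}q_1)\not\equiv0\qquad\text{for some constant }\theta\in\R.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{sign} covers all nonzero contrasts with $q_1\geq0$ or $q_1\leq0$. Hence the map $q\mapsto\E_q$ is injective on the class of all contrasts of one sign, including zero. The condition also covers all contrasts with $\im q_1\geq0$ and $\im q_1\not\equiv0$, whatever their real part.

Real contrasts that change sign are generically nondegenerate. Indeed, let $q$ be any contrast and let $q_0\geq0$ be a nonzero contrast. For $q+\varepsilon q_0$, each condition of Definition~\ref{nondeg} is the nonvanishing of a polynomial in $\varepsilon$ with nonzero leading coefficient. So only countably many $\varepsilon$ are excluded.
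\end{remark}

\begin{remark}
Suppose that $n_0+q$ is real and has a positive lower bound. Then $\E_q(x,i\tau)$ is the Laplace transform of the scattered signal recorded at $x$ for the wave equation $(n_0+q)\p_t^2U-\Delta U=\delta(t)\delta_x$. The theorem therefore applies to zero-offset time traces recorded for all $t>0$.
\end{remark}

What is new in Theorem~\ref{main} is that it is global. Neither contrast has to be small, smooth, symmetric or close to a known medium, and there is no hypothesis on $q_1-q_2$. There is also no assumption on the rays, so caustics and trapping are allowed.

The proof begins with the observation that in both cases
$$k^2G_k=k^2A_k+s\,S_k,\qquad s=c\,k^p\log(-ik),$$
where $A_k$ and $S_k$ are holomorphic at $k=0$. The data are thus the restriction of a holomorphic function of $(k,s)$ to a transcendental curve, and they determine that function. We evaluate it at the unphysical values $s=\sigma^{-1}k^{-2\ell}$. As $k\to0$, the multiple scattering then collapses to a matrix inversion on $\mathcal H_\ell$. Comparing the two media for $\ell=0,1,2,\ldots$ in turn shows that the Laplace transform of $q_1-q_2$ vanishes to every order on the cone $\{z\in\C^d:z\cdot z=0\}$.

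We should say what the theorem leaves open. It does not treat a homogeneous background in odd dimensions, where there is no logarithm. It does not treat two contrasts that are both degenerate, potentials in place of wave speeds, or time traces of finite length. It gives no stability estimate.

\subsection{Motivation}
A single transducer moving over the ground is the basic acquisition geometry of ground penetrating radar, and the zero-offset section is the classical starting point of seismic imaging \cite{CB,Sto}. Case (A) is the scalar model of such a survey. Condition \eqref{sign} holds, for example, for any collection of cavities in a dielectric soil and for any lossy target. Imaging methods for these data usually discard multiple scattering. Theorem~\ref{main} shows that the exact data determine the medium.

There is also a mathematical motivation. When sources and receivers move independently, superposition produces a large family of solutions, and uniqueness follows from the density of their products. Zero-offset data give only the diagonal of the Green function, so superposition is not available. The variable $s$ serves as a substitute for it.

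\subsection{Previous literature}
The linearization of the problem at a constant background is the recovery of a function from its means over spheres centered on a hyperplane, which is well understood \cite{An,CB,Fa,LRS}.

The closest work on the nonlinear problem is that of Rakesh and Uhlmann \cite{RU2}. They consider smooth potentials in $\R^3$, with coincident sources and receivers on a sphere, and prove uniqueness when the angular derivatives of the difference of the potentials are controlled by the difference itself. They describe uniqueness without such restrictions as a long standing open question, and they also discuss small potentials. Radial potentials and ordered pairs of potentials were treated earlier by Rakesh \cite{Ra}, and stability under angular control was proved by Bl{\aa}sten \cite{Bl}. An ordering assumption $q_1\geq q_2$ restricts the pair, whereas \eqref{sign} restricts one medium and allows $q_1-q_2$ to be arbitrary. For coincident measurements inside an unknown domain, see \cite{Li}.

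For backscattering of plane waves by potentials, local and generic results were obtained in \cite{ER,St}, and the angularly controlled case in \cite{RU1}. The determination of a convex support is studied in \cite{HZZZ}. For the acoustic equation, Stefanov and Uhlmann \cite{SU1,SU2} proved uniqueness and stability for smooth speeds close to a constant. To our knowledge, no global uniqueness theorem was known for large, non-symmetric wave speeds and zero-offset data.

The idea of extracting a linear equation for the wave speed from the low frequency limit is due to Lavrent'ev \cite{La}. See \cite{Ko} for recent results with separated sources and receivers, and \cite{LU} for low frequency expansions in another formally determined problem. With zero-offset data, Lavrent'ev's limit gives a single function of $d-1$ variables, which is too little. Our argument replaces it by an infinite sequence of limits. The other ingredients are classical: the analytic Fredholm theorem, the inversion formula for finite rank perturbations, and orthogonal polynomials constructed from Schur complements.

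\section{Analytic interpolation of the logarithm}\label{sec2}

Appendix~\ref{app} provides, for each $j\geq0$, a column vector $Y_j$ of real homogeneous harmonic polynomials and a symmetric matrix $\Theta_j$ with $\Theta_j^2=I$. They have the following form.

In case (A) there is a vector $p_j(x')$ whose $j+1$ entries are a real basis of the homogeneous polynomials of degree $j$ on $\R^2$. We have $p_0=1$, and $p_j(x')^Tp_j(y')$ is invariant under simultaneous rotations of $x'$ and $y'$. Moreover,
\begin{equation}\label{YA}
\begin{gathered}
Y_j=\begin{pmatrix}Y_j^+\\Y_j^-\end{pmatrix},\qquad
\Theta_j=\begin{pmatrix}0&I\\I&0\end{pmatrix},\\
Y_j^+=\sum_{n\geq0}\frac{(-1)^nx_3^{2n}}{(2n)!}\Delta^np_j(x'),\qquad
Y_j^-=\sum_{n\geq0}\frac{(-1)^nx_3^{2n+1}}{(2n+1)!}\Delta^np_j(x').
\end{gathered}
\end{equation}
In case (B), $\Theta_j=I$, and $Y_j$ is a positive multiple of a real $L^2(\Sph^{d-1})$-orthonormal basis of the homogeneous harmonic polynomials of degree $j$.

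Fix $\ell\geq0$ and stack $Y_0,\ldots,Y_\ell$ into a single column vector $Y$. Its entries are a basis of $\mathcal H_\ell$. Let $\Phi$ be the standard fundamental solution of $-\Delta$, and set
\begin{equation}\label{defs}
\begin{gathered}
\Gamma_q=\int q\,YY^T\,dy,\qquad Q_q(x)=\int\Phi(x-y)\,q(y)\,Y(y)\,dy,\\
\Pi=\diag(0,\ldots,0,\Theta_\ell),\qquad N_q(\sigma)=(\sigma\Pi-\Gamma_q)^{-1}.
\end{gathered}
\end{equation}
The goal of this section is the following proposition, which does not use nondegeneracy.

\begin{proposition}\label{prop}
Assume \eqref{data}. Let $\ell\geq0$, and let $\sigma\in\C\setminus\{0\}$ be such that $N_{q_1}(\sigma)$ and $N_{q_2}(\sigma)$ exist. Then
\begin{enumerate}
\item[(a)] $Y^TN_{q_1}(\sigma)\,Y=Y^TN_{q_2}(\sigma)\,Y$ on $\Sigma$;
\item[(b)] the restriction of $Y^TN_{q_1}(\sigma)\,Q_{q_1}-Y^TN_{q_2}(\sigma)\,Q_{q_2}$ to $\Sigma$ is a polynomial.
\end{enumerate}
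\end{proposition}

We first record what is needed from Proposition~\ref{green}. There are an integer $p\geq2$ and a constant $c\neq0$ such that, for small $k$,
\begin{equation}\label{split}
k^2G_k=k^2A_k+c\,k^p\log(-ik)\,S_k .
\end{equation}
The kernels $A_k$ and $S_k$ are symmetric. The operator $A_k$ and the functions $A_k^x\in L^2(D)$, $x\in\Sigma$, are holomorphic in a fixed disc around $k=0$, and $A_0(x,y)-\Phi(x-y)$ is constant. For every $\ell\geq0$,
\begin{equation}\label{graded}
S_k(x,y)=\sum_{j=0}^\ell k^{2j}\,w_j(k,x)^T\,\Theta_j\,w_j(k,y)+k^{2\ell+2}\,C_\ell(k,x,y).
\end{equation}
Here $w_j$ and $C_\ell$ are entire in all variables, their Taylor coefficients in $k$ are polynomials in the space variables, and $w_j(0,\cdot)=Y_j$.

We now replace the logarithmic factor by a free variable $s\in\C$. Put
\begin{equation}\label{B}
\G=k^2A_k+sS_k,\qquad B_q(x,k,s)=\big\la q\,(I-\G q)^{-1}\G^x,\,\G^x\big\ra ,
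\end{equation}
whenever the inverse exists. By the Neumann series, $B_q(x,\cdot,\cdot)$ is holomorphic in a bidisc around $(0,0)$ that does not depend on $x\in\Sigma$. By \eqref{echo} and \eqref{split},
\begin{equation}\label{curve}
B_q\big(x,k,\,c\,k^p\log(-ik)\big)=k^2\,\E_q(x,k).
\end{equation}

We use the analytic Fredholm theorem in the following form \cite[Theorem VI.14]{RS}. If $K(z)$ is a holomorphic family of compact operators on a connected open subset of $\C$, and $I-K(z)$ is invertible at one point, then it is invertible off a discrete set and its inverse is meromorphic.

\begin{lemma}\label{lowk}
Assume \eqref{data}. Then $\E_{q_1}(x,i\tau)=\E_{q_2}(x,i\tau)$ for all $x\in\mathcal O$ and all small $\tau>0$.
\end{lemma}

\begin{proof}
Small $k$ are admissible, so $\E_{q_1}(x,\cdot)-\E_{q_2}(x,\cdot)$ is meromorphic in $\{\im k>0\}$. If $\mathcal I\subset i(0,\infty)$, it vanishes identically by \eqref{data}. Suppose that $\mathcal I\subset(0,\infty)$. Invertibility is an open condition, so the difference has no poles in a half disc centered at a point of $\mathcal I$. It is continuous up to the diameter of this half disc and vanishes there. By the reflection principle it again vanishes identically.
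\end{proof}

\begin{lemma}\label{interp}
Assume \eqref{data}. There is $\varepsilon>0$ such that
$$B_{q_1}(x,k,s)=B_{q_2}(x,k,s)$$
for all $x\in\mathcal O$, all $|k|<\varepsilon$, and all $s\in\C$ for which both sides are defined.
\end{lemma}

\begin{proof}
Fix $x\in\mathcal O$ and write $B_{q_1}-B_{q_2}=\sum b_{\alpha\beta}k^\alpha s^\beta$ near $(0,0)$. Suppose that some coefficient is nonzero, and let $m$ be the least value of $\alpha+p\beta$ among the nonzero coefficients. Take $k=i\tau$ and $s=c\,k^p\log\tau$. Fix $0<\delta<1/(m+1)$ and set $t=\tau^{1-\delta}$. For small $\tau$ we have $|k|\leq t$ and $|s|\leq t^p$. The terms with $\alpha+p\beta>m$ therefore sum to $O(t^{m+1})=o(\tau^m)$. By \eqref{curve} and Lemma~\ref{lowk},
$$\sum_{\alpha+p\beta=m}b_{\alpha\beta}\,(c\log\tau)^\beta=o(1)\quad\text{as }\tau\to0^+.$$
This is impossible for a nonzero polynomial in $\log\tau$. Hence $B_{q_1}=B_{q_2}$ on the bidisc.

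For fixed small $k$, the compact operator $\G q$ is affine in $s$, and $I-\G q$ is invertible at $s=0$. So both functions are meromorphic in $s\in\C$, and the equality extends to all $s$.
\end{proof}

Next we evaluate $B_q$ at $s=\sigma^{-1}k^{-2\ell}$, with $\ell\geq0$ and $\sigma\neq0$ fixed. Stack $w_0,\ldots,w_\ell$ into a vector $w$ and set
$$\lambda=\sigma\diag\big(k^{2\ell}\Theta_0,\ldots,k^2\Theta_{\ell-1},\Theta_\ell\big),\qquad R=k^2\big(A_k+\sigma^{-1}C_\ell\big).$$
For this value of $s$ and $k\neq0$, formula \eqref{graded} gives
\begin{equation}\label{rank}
\G(x,y)=R(x,y)+w(x)^T\lambda^{-1}w(y).
\end{equation}
Since $R=O(k^2)$, the following objects are holomorphic near $k=0$:
$$T=q\,(I-Rq)^{-1},\qquad M=\la Tw,w^T\ra,\qquad\psi(x)=w(x)+\la Tw,R^x\ra .$$
The operator $T$ is symmetric for $\la\cdot,\cdot\ra$, and the matrix $M$ is symmetric.

\begin{lemma}\label{wood}
Let $k\neq0$ be small and suppose that $\lambda-M$ is invertible. Then $B_q(x,k,\sigma^{-1}k^{-2\ell})$ is defined, and
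\begin{equation}\label{woodeq}
B_q(x,k,\sigma^{-1}k^{-2\ell})+w(x)^T\lambda^{-1}w(x)=\la TR^x,R^x\ra+\psi(x)^T(\lambda-M)^{-1}\psi(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $Ku=w^T\lambda^{-1}\la w,u\ra$. By \eqref{rank}, $I-\G q=(I-KT)(I-Rq)$. Direct substitution shows that
$$(I-KT)^{-1}u=u+w^T(\lambda-M)^{-1}\la Tw,u\ra .$$
Thus $I-\G q$ is invertible, and $q(I-\G q)^{-1}=T(I-KT)^{-1}$. Put $\alpha=\lambda^{-1}w(x)$ and $\beta=\la Tw,R^x\ra$. Then $\G^x=R^x+w^T\alpha$, and so
$$B_q=\la TR^x,R^x\ra+2\alpha^T\beta+\alpha^TM\alpha+(\beta+M\alpha)^T(\lambda-M)^{-1}(\beta+M\alpha).$$
Since $\psi=\lambda\alpha+\beta$, we have $\beta+M\alpha=\psi-(\lambda-M)\alpha$. The last term therefore equals
$$\psi^T(\lambda-M)^{-1}\psi-2\alpha^T\beta-\alpha^T\lambda\alpha-\alpha^TM\alpha .$$
As $\alpha^T\lambda\alpha=w(x)^T\lambda^{-1}w(x)$, this proves \eqref{woodeq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
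Let $q$ be $q_1$ or $q_2$. At $k=0$ we have $T=q$, $w=Y$ and $\lambda-M=\sigma\Pi-\Gamma_q$. Hence $(\lambda-M)^{-1}$ is holomorphic near $k=0$, does not depend on $x$, and equals $N_q(\sigma)$ at $k=0$. The term $w^T\lambda^{-1}w$ does not depend on $q$. By Lemmas~\ref{interp} and~\ref{wood}, the right hand side of \eqref{woodeq} is therefore the same holomorphic function of $k$ for $q_1$ and $q_2$, for each $x\in\mathcal O$.

We compare Taylor coefficients. First, $\la TR^x,R^x\ra=O(k^4)$. Second, $A_0(x,y)+\sigma^{-1}C_\ell(0,x,y)$ is the sum of $\Phi(x-y)$ and a polynomial. Hence
$$\psi(x)=Y(x)+k\,\psi_1(x)+k^2\big(\psi_2(x)+Q_q(x)\big)+O(k^3),$$
where $\psi_1$ and $\psi_2$ are vectors of polynomials. The coefficient of $k^0$ on the right of \eqref{woodeq} is thus $Y^TN_q(\sigma)Y$. The coefficient of $k^2$ is the sum of $2Y^TN_q(\sigma)Q_q$ and a polynomial in $x$. This proves (a) and (b) on $\mathcal O$. All the functions involved are real analytic on the connected set $\Sigma$, because $\Sigma$ does not meet the supports of $q_1$ and $q_2$. So both statements hold on $\Sigma$.
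\end{proof}

\section{Proof of the main theorem via a reduction to a moment problem}

Proposition~\ref{prop} is still nonlinear in the contrast, through $N_q(\sigma)$. However, $N_q(\sigma)$ involves only finitely many moments of $q$. We will see that the preceding values of $\ell$ determine all of them except one. Statement (a) determines the remaining moment, and statement (b) then becomes a linear equation for $q_1-q_2$.

We set
$$f=q_1-q_2,\qquad F(z)=\int f(y)\,e^{z\cdot y}\,dy,\quad z\in\C^d,$$
where $z\cdot y=\sum z_jy_j$. For $m\geq0$, consider the statement
\begin{equation}\tag{$P_m$}
\text{every homogeneous Taylor term of $F$ is divisible by $(z\cdot z)^m$.}
\end{equation}
Statement $(P_0)$ is trivial. When $(P_m)$ holds, we write $F=\sum_{r\geq0}(z\cdot z)^m\pi_r(z)$, with $\pi_r$ a homogeneous polynomial of degree $r$.

For a polynomial $h$, or a vector of polynomials, put
$$U_h(x')=\int\Phi\big((x',0)-y\big)\,f(y)\,h(y)\,dy .$$
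Let $\widehat U_h$ be its Fourier transform as a tempered distribution on $\R^{d-1}$, with the kernel $e^{-ix'\cdot\xi}$. Finally, let
$$\zeta=\zeta(\xi)=(-i\xi,-|\xi|),\qquad\xi\in\R^{d-1}\setminus\{0\},$$
and note that $\zeta\cdot\zeta=0$. We write $d\omega$ for the normalized measure on the unit sphere.

\begin{lemma}\label{cone}
Assume $(P_m)$.
\begin{enumerate}
\item[(i)] $\int fh\,dy=0$ if $\deg h<2m$. If $h$ is homogeneous of degree $2m$, then $\int fh\,dy=\kappa\,\pi_0\int_{\Sph^{d-1}}h\,d\omega$, where $\kappa>0$ depends only on $m$ and $d$.
\item[(ii)] On $\{\xi\neq0\}$ we have $\widehat U_h=0$ if $\deg h<m$. If $h$ is homogeneous of degree $m$, then
$$\widehat U_h(\xi)=\frac{(h(\p)F)(\zeta)}{2|\xi|}=2^{m-1}m!\sum_{r\geq0}\frac{h(\zeta)\,\pi_r(\zeta)}{|\xi|}.$$
\item[(iii)] If $\pi_r(\zeta(\xi))=0$ for all $r$ and all $\xi\neq0$, then $(P_{m+1})$ holds.
\end{enumerate}
\end{lemma}

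\begin{proof}
(i) We have $\int fh\,dy=(h(\p)F)(0)$, and the Taylor series of $F$ starts with $\pi_0\,(z\cdot z)^m$. By rotation invariance, $(z\cdot z)^m$ is a positive multiple of $\int(z\cdot\omega)^{2m}d\omega$. It remains to note that $h(\p)(z\cdot\omega)^{2m}=(2m)!\,h(\omega)$ when $h$ is homogeneous of degree $2m$.

(ii) For $y_d>0$, the Fourier transform of $x'\mapsto\Phi((x',0)-y)$ equals $e^{\zeta\cdot y}/(2|\xi|)$ on $\{\xi\neq0\}$. This gives $\widehat U_h=(h(\p)F)(\zeta)/(2|\xi|)$ for every $h$. On the cone $z\cdot z=0$, the function $h(\p)[(z\cdot z)^m\pi_r]$ vanishes if $\deg h<m$, and it equals $m!\,h(2z)\pi_r(z)$ if $h$ is homogeneous of degree $m$.

(iii) Division by $z\cdot z$ in the variable $z_d$ gives $\pi_r=(z\cdot z)\rho+g_0(z')+z_d\,g_1(z')$, where $g_0$ and $g_1$ are homogeneous of degrees $r$ and $r-1$. The hypothesis says that $g_0(-i\xi)=|\xi|\,g_1(-i\xi)$. The two sides have opposite parities in $\xi$, so $g_0=g_1=0$.
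\end{proof}

To treat the two backgrounds together, we associate with each $\ell\geq0$ an integer $m$ and two vectors $u(x')$ and $v(x)$:
\begin{equation}\label{uv}
\begin{aligned}
&\text{(A):}&m&=\ell+1,&u&=p_\ell,&v&=Y_\ell^-;\\
&\text{(B):}&m&=\ell,&u&=Y_\ell|_\Sigma,&v&=Y_\ell .
\end{aligned}
\end{equation}
The vector $u$ is real, nonzero and homogeneous of degree $\ell$. The entries of $v$ are linearly independent and homogeneous of degree $m$. All other entries of $Y$ have degree less than $m$.

The next lemma shows that the leading part of our linear equation is injective.

\begin{lemma}\label{indicial}
Let $\pi$ be a homogeneous polynomial of degree $r\geq1$ on $\C^d$. If
\begin{equation}\label{ind}
u(i\p_\xi)^T\Big[\frac{v(\zeta)\,\pi(\zeta)}{|\xi|}\Big]=0\quad\text{on }\{\xi\neq0\},
\end{equation}
then $\pi(\zeta(\xi))=0$ for all $\xi\neq0$.
\end{lemma}

\begin{proof}
\emph{Case} (A). Write $\xi_\pm=\xi_1\pm i\xi_2$, $x_\pm=x_1\pm ix_2$ and $\p_\pm=\frac12(\p_{\xi_1}\mp i\p_{\xi_2})$. Expand $u(\xi)=\sum_{j=0}^\ell b_j\,\xi_+^j\xi_-^{\ell-j}$. The vectors $b_j$ are nonzero, since the entries of $u$ are a basis. As $u$ is real, we also have $u(x')=\sum_j\bar b_j\,x_-^jx_+^{\ell-j}$. Rotation invariance removes the cross terms from the product, so
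$$u(x')^Tu(\xi)=\sum_{j=0}^\ell|b_j|^2\,x_-^jx_+^{\ell-j}\,\xi_+^j\xi_-^{\ell-j}.$$
Substituting $x=\zeta$ in \eqref{YA} gives
$$\frac{v(\zeta)}{|\xi|}=-(-i)^\ell\sum_{n\geq0}\frac{|\xi|^{2n}\Delta^nu(\xi)}{(2n+1)!}.$$
The operator $|\xi|^{2n}\Delta^n=4^n\xi_+^n\xi_-^n\p_+^n\p_-^n$ multiplies each monomial $\xi_+^j\xi_-^{\ell-j}$ by a nonnegative number, which is $1$ for $n=0$. The substitution $x'\to i\p_\xi$ sends $x_\mp$ to $2i\p_\pm$. Hence \eqref{ind} is equivalent to
\begin{equation}\label{indA}
\sum_{j=0}^\ell c_j\,\p_+^j\p_-^{\ell-j}\big[\xi_+^j\xi_-^{\ell-j}\,\pi(\zeta)\big]=0,
\end{equation}
with constants $c_j>0$.

In polar coordinates $(|\xi|,\vartheta)$, the function $\pi(\zeta)$ is a linear combination of the linearly independent functions $|\xi|^re^{in\vartheta}$ with $|n|\leq r$. Locally, such a function equals $\xi_+^\alpha\xi_-^\beta$ with $\alpha=\frac{r+n}2\geq0$ and $\beta=\frac{r-n}2\geq0$. The operator in \eqref{indA} multiplies it by
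$$\sum_{j=0}^\ell c_j\,(\alpha+1)_j\,(\beta+1)_{\ell-j}>0,$$
where $(t)_j=t(t+1)\cdots(t+j-1)$. Therefore $\pi(\zeta)=0$.

\emph{Case} (B). The polynomial $Y_\ell(x)^TY_\ell(z)$ is invariant under the diagonal action of $O(d)$. It is therefore a linear combination of the terms $(x\cdot z)^{\ell-2j}(x\cdot x)^j(z\cdot z)^j$. The coefficient $c_0$ of $(x\cdot z)^\ell$ is nonzero, since a nonzero harmonic polynomial in $z$ is not divisible by $z\cdot z$. Thus $u(x')^Tv(\zeta)=c_0(-ix'\cdot\xi)^\ell$. With $g=\pi(\zeta)/|\xi|$, equation \eqref{ind} becomes
$$\sum_{j_1,\ldots,j_\ell}\p_{j_1}\cdots\p_{j_\ell}\big(\xi_{j_1}\cdots\xi_{j_\ell}\,g\big)=0.$$
If $h$ is homogeneous of degree $n$, Euler's identity gives $\sum_j\p_j(\xi_jh)=(d-1+n)h$. Since $g$ has degree $r-1$, the left hand side equals $(d+r-2)_\ell\,g$. As $d+r-2\geq1$, we get $g=0$.
\end{proof}

We can now carry out the induction.

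\begin{lemma}\label{step}
Assume \eqref{data} and let $q_1$ be nondegenerate. Let $\ell\geq0$, and let $m$ be as in \eqref{uv}. Then $(P_m)$ implies $(P_{m+1})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cone}(i), the matrix $\Gamma_{q_1}-\Gamma_{q_2}=\int fYY^Tdy$ vanishes outside the diagonal block that corresponds to $v$. That block equals $\kappa\pi_0W$, where $W=\int_{\Sph^{d-1}}vv^Td\omega$ is real and positive definite. We split $Y$ into $(Y_0,\ldots,Y_{\ell-1})$ and $Y_\ell$, and write
$$\Gamma_{q_j}=\begin{pmatrix}\Gamma'&\Xi\\\Xi^T&\Gamma_j''\end{pmatrix},\qquad j=1,2.$$
The blocks $\Gamma'$ and $\Xi$ do not depend on $j$, and $\Gamma'$ is invertible because $q_1$ is nondegenerate. Define
$$L=\big(-\Xi^T(\Gamma')^{-1},\ I\big),\qquad Z_j=\Gamma_j''-\Xi^T(\Gamma')^{-1}\Xi,\qquad P=LY .$$
For $\ell=0$ the first block is absent, $L=I$ and $Z_j=\Gamma_{q_j}$. Write $\Theta=\Theta_\ell$. By block inversion, $N_{q_j}(\sigma)$ exists for all large $|\sigma|$, and
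\begin{equation}\label{block}
\begin{gathered}
N_{q_j}(\sigma)=-\begin{pmatrix}(\Gamma')^{-1}&0\\0&0\end{pmatrix}+L^T(\sigma\Theta-Z_j)^{-1}L,\\
(\sigma\Theta-Z_j)^{-1}=\sigma^{-1}\Theta+\sigma^{-2}\Theta Z_j\Theta+O(|\sigma|^{-3}).
\end{gathered}
\end{equation}

Let $\tilde u(x')$ consist of those entries of $\Theta P|_\Sigma$ that stand in the positions occupied by $v$ in $Y_\ell$. The entries of $P-Y_\ell$ lie in $\mathcal H_{\ell-1}$, so their restrictions to $\Sigma$ have degree less than $\ell$. In case (A), $\Theta$ exchanges the two halves of $Y_\ell$, and $Y_\ell^+|_\Sigma=p_\ell$. In both cases, therefore,
\begin{equation}\label{top}
\tilde u=u+(\text{terms of degree less than }\ell).
\end{equation}

\emph{Step 1: the remaining moment.} Insert \eqref{block} in Proposition~\ref{prop}(a) and compare the coefficients of $\sigma^{-2}$. On $\Sigma$ we obtain
$$0=(\Theta P)^T(Z_1-Z_2)\,\Theta P=\kappa\,\pi_0\,\tilde u^TW\tilde u .$$
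By \eqref{top}, the part of degree $2\ell$ of $\tilde u^TW\tilde u$ is $u^TWu$, which is not identically zero. Hence $\pi_0=0$. It follows that $Z_1=Z_2$ and $N_{q_1}(\sigma)=N_{q_2}(\sigma)$.

\emph{Step 2: the linear equation.} Proposition~\ref{prop}(b) now says that $Y(x',0)^TN_{q_1}(\sigma)\,U_Y(x')$ is a polynomial. Its Fourier transform therefore vanishes on $\{\xi\neq0\}$. By Lemma~\ref{cone}(ii), all entries of $\widehat U_Y$ other than those of $\widehat U_v$ vanish on this set. So \eqref{block} gives
$$P(i\p_\xi,0)^T(\sigma\Theta-Z_1)^{-1}\,\widehat U_{Y_\ell}=0\quad\text{on }\{\xi\neq0\}.$$
Multiplying by $\sigma$ and letting $\sigma\to\infty$, we arrive at
\begin{equation}\label{linear}
\tilde u(i\p_\xi)^T\,\widehat U_v=0\quad\text{on }\{\xi\neq0\}.
\end{equation}

\emph{Step 3: injectivity.} Suppose that $\pi_r(\zeta(\xi))\not\equiv0$ for some $r$, and take the least such $r$. By Step 1, $r\geq1$. The function $v(\p)F$ is entire, so Lemma~\ref{cone}(ii) shows that
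$$V_\varepsilon(\xi):=\varepsilon^{1-m-r}\,\widehat U_v(\varepsilon\xi)\longrightarrow2^{m-1}m!\,\frac{v(\zeta)\,\pi_r(\zeta)}{|\xi|}\quad\text{as }\varepsilon\to0^+,$$
locally uniformly on $\{\xi\neq0\}$ together with all derivatives. By \eqref{linear}, we have $\varepsilon^\ell\,\tilde u(i\varepsilon^{-1}\p_\xi)^TV_\varepsilon=0$. By \eqref{top}, the coefficients of this operator converge to those of $u(i\p_\xi)^T$. Hence $\pi_r$ satisfies \eqref{ind}, which contradicts Lemma~\ref{indicial}. So $\pi_r(\zeta(\xi))\equiv0$ for every $r$, and $(P_{m+1})$ follows from Lemma~\ref{cone}(iii).
\end{proof}

In case (A), Lemma~\ref{step} starts at $m=1$, so one more argument is needed.

\begin{lemma}\label{base}
In case {\rm(A)}, assume \eqref{data} and let $q_1$ be nondegenerate. Then $(P_1)$ holds.
\end{lemma}

\begin{proof}
Take $\ell=0$. Then $Y=(1,x_3)^T$, which equals $(1,0)^T$ on $\Sigma$. Put $\mu_j(q)=\int q\,y_3^j\,dy$. Then
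$$\sigma\Pi-\Gamma_q=\begin{pmatrix}-\mu_0&\sigma-\mu_1\\\sigma-\mu_1&-\mu_2\end{pmatrix},\qquad
(1,0)\,N_q(\sigma)=\frac{(\mu_2,\ \sigma-\mu_1)}{(\sigma-\mu_1)^2-\mu_0\mu_2}$$
for large $|\sigma|$. By Proposition~\ref{prop}(a), the rational function $\mu_2/((\sigma-\mu_1)^2-\mu_0\mu_2)$ is the same for $q_1$ and $q_2$. It is nonzero because $\mu_2(q_1)\neq0$. Comparing the coefficients of its reciprocal, we find that $\mu_2$, $\mu_1$ and $\mu_0$ agree for the two contrasts.

Proposition~\ref{prop}(b) now shows that $\mu_2U_1+(\sigma-\mu_1)U_{x_3}$ is a polynomial for all large $|\sigma|$. Using two values of $\sigma$, we see that $U_1$ is a polynomial. By Lemma~\ref{cone}(ii) with $m=0$ and $h=1$, we get $F(\zeta(\xi))=0$ for all $\xi\neq0$. Since $\zeta(t\xi)=t\zeta(\xi)$ for $t>0$, each homogeneous Taylor term of $F$ vanishes at $\zeta(\xi)$. Lemma~\ref{cone}(iii) gives $(P_1)$.
\end{proof}

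\begin{proof}[Proof of Theorem~\ref{main}]
Let $q_1$ be nondegenerate. We start from Lemma~\ref{base} in case (A), and from $(P_0)$ in case (B). Applying Lemma~\ref{step} with $\ell=0,1,2,\ldots$, we find that $(P_m)$ holds for every $m$. By Lemma~\ref{cone}(i), all moments of the compactly supported function $f$ vanish. Hence $q_1=q_2$ almost everywhere.

It remains to check that \eqref{sign} implies nondegeneracy. A nonzero polynomial $h$ vanishes only on a set of measure zero, so
$$\re\Big(e^{i\theta}\int q_1\,h\,\bar h\,dy\Big)>0.$$
Each $\mathcal H_\ell$ is closed under complex conjugation. Therefore no nonzero $h\in\mathcal H_\ell$ lies in the kernel of the form in Definition~\ref{nondeg}. The choice $h=y_3$ gives the additional condition in case (A).
\end{proof}

\appendix

\section{The background Green functions at low frequency}\label{app}

The formulas for $G_k$ are classical, as is the presence of logarithmic terms in their expansions. We need the precise structure of the coefficient of the logarithm, so we include a derivation.

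In case (B), with $\nu=d/2-1$ and $\rho=|x-y|$,
\begin{equation}\label{GB}
G_k(x,y)=(2\pi)^{-d/2}(\tau/\rho)^\nu K_\nu(\tau\rho),\qquad\tau=-ik,
\end{equation}
where $K_\nu$ is the Macdonald function. In case (A), let $x_3\geq0$ and $y_3>0$, and put $X=x'-y'$ and $Z=x_3+y_3$. The Fourier transform in $x'$ gives
\begin{equation}\label{GA}
G_k(x,y)=\frac{e^{ik\rho}}{4\pi\rho}+\frac1{(2\pi)^2}\int_{\R^2}\frac{\gamma-\gamma_a}{\gamma+\gamma_a}\,\frac{e^{i\xi\cdot X-\gamma Z}}{2\gamma}\,d\xi ,
\end{equation}
where $\gamma=(|\xi|^2-k^2)^{1/2}$ and $\gamma_a=(|\xi|^2-ak^2)^{1/2}$ have positive real parts.

The numbers $\gamma$ and $\gamma_a$ lie in the same closed quadrant, so $|\gamma-\gamma_a|\leq|\gamma+\gamma_a|$. The function $1/\gamma$ stays bounded in $L^{3/2}_{\mathrm{loc}}(\R^2)$ as $k$ tends to a positive real number, and $Z$ is bounded below for $y\in D$. The integral in \eqref{GA} therefore extends continuously to $k>0$, locally uniformly in $x$ and $y$. This justifies the properties of $G_k$ stated in the introduction.

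\begin{proposition}\label{green}
In both cases there are $\varepsilon>0$, an integer $p\geq2$, a constant $c\neq0$, and symmetric kernels $A_k$ and $S_k$, such that \eqref{split} holds for $|k|<\varepsilon$ with $\im k>0$ or $k>0$, and such that the following are true.
\begin{enumerate}
\item[(i)] The operator $A_k$ is compact on $L^2(D)$. It is holomorphic in $|k|<\varepsilon$, as is $A_k^x\in L^2(D)$ for each $x\in\Sigma$. The difference $A_0(x,y)-\Phi(x-y)$ is constant.
\item[(ii)] For every $\ell\geq0$, formula \eqref{graded} holds with entire functions $w_j$ and $C_\ell$ whose Taylor coefficients in $k$ are polynomials in the space variables. The vectors $Y_j=w_j(0,\cdot)$ and the matrices $\Theta_j$ are as described at the start of Section~\ref{sec2}.
\end{enumerate}
\end{proposition}

\begin{proof}
By analyticity and continuity, it suffices to prove \eqref{split} for $k=i\tau$ with $\tau>0$ small. We begin with the simpler case.

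\emph{Case} (B). The series for $K_\nu$ and the Poisson integral for $I_\nu$ \cite[(10.31.1), (10.32.2)]{DLMF} give
$$z^\nu K_\nu(z)=g(z^2)+\frac{(-1)^{\nu+1}}{2^\nu\nu!}\,z^{2\nu}\log z\int_{\Sph^{d-1}}e^{z\omega_1}\,d\omega,$$
with $g$ entire. By \eqref{GB}, we obtain \eqref{split} with $p=d$, a constant $c\neq0$, and
$$S_k=\int_{\Sph^{d-1}}e^{ik\omega\cdot(x-y)}d\omega,\qquad A_k=(2\pi)^{-d/2}\rho^{2-d}g(-k^2\rho^2)+c\,k^{d-2}S_k\log\rho .$$
The kernel $A_k$ is weakly singular and satisfies (i).

Let $e_j(\omega)$ be a column vector whose entries are a real orthonormal basis of the spherical harmonics of degree $j$, and set
$$w_j(k,x)=(ik)^{-j}\int e^{ik\omega\cdot x}e_j(\omega)\,d\omega .$$
The entries of $e_j$ are orthogonal to polynomials of degree less than $j$ and have parity $(-1)^j$. Hence $w_j$ is entire and even in $k$, and its Taylor coefficients are polynomials in $x$. By the Funk--Hecke formula, $w_j(0,\cdot)$ is a positive multiple of the homogeneous harmonic extension of $e_j$.

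Let $\mathsf P$ be the orthogonal projection of $L^2(\Sph^{d-1})$ onto the orthogonal complement of the polynomials of degree at most $\ell$. Then
\begin{equation}\label{tail}
S_k(x,y)-\sum_{j=0}^\ell k^{2j}w_j(k,x)^Tw_j(k,y)=\int\big(\mathsf Pe^{ik\omega\cdot x}\big)\big(\mathsf Pe^{-ik\omega\cdot y}\big)\,d\omega .
\end{equation}
Each factor on the right is $O(k^{\ell+1})$. This proves (ii).

\emph{Case} (A), \emph{part} (i). Put $b=a-1\neq0$, so that $\gamma_a^2=\gamma^2+b\tau^2$. We pass to polar coordinates and use $\gamma$ as the variable of integration. The second term of \eqref{GA} becomes
\begin{equation}\label{somm}
\frac1{4\pi}\int_\tau^\infty\mathsf r(\tau/\gamma)\,H(\gamma,\tau)\,d\gamma,
\end{equation}
where
$$\mathsf r(t)=\frac{1-\sqrt{1+bt^2}}{1+\sqrt{1+bt^2}},\qquad H(\gamma,\tau)=e^{-\gamma Z}J_0\big(|X|\sqrt{\gamma^2-\tau^2}\big)=\sum_{n\geq0}H_n(\tau)\gamma^n .$$
Here $J_0$ is the Bessel function, and $H$ is entire in $(\gamma,\tau)$. The function $1+\mathsf r(t)$ is the generating function of the Catalan numbers, evaluated at $-bt^2/4$. Writing these numbers as beta integrals, we get
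\begin{equation}\label{cat}
\mathsf r(t)=\sum_{j\geq1}\mathsf r_jt^{2j}\quad(|bt^2|<1),\qquad\mathsf r_j=\frac2\pi(-b)^j\int_0^1\upsilon^{j-1}\sqrt{\upsilon(1-\upsilon)}\,d\upsilon .
\end{equation}

Fix $\Lambda>\max(1,|b|^{1/2})$. For $0<\tau<1/\Lambda$, split the integral in \eqref{somm} at $\gamma=\Lambda\tau$ and at $\gamma=1$. The first piece is $\tau\int_1^\Lambda\mathsf r(1/t)H(\tau t,\tau)\,dt$. It is entire in $\tau$ and vanishes at $\tau=0$. The third piece is holomorphic in $|\tau|<1/\Lambda$ and vanishes at $\tau=0$, because $|H(\gamma,\tau)|\leq e^{-\gamma Z+|X||\tau|}$ for real $\gamma$. In the middle piece we integrate term by term and obtain
\begin{multline*}
\sum_{n\neq2j-1}\mathsf r_jH_n(\tau)\,\frac{\tau^{2j}-\Lambda^{-2j}(\Lambda\tau)^{n+1}}{n-2j+1}\\
-(\log\Lambda+\log\tau)\sum_{j\geq1}\mathsf r_j\,\tau^{2j}H_{2j-1}(\tau).
\end{multline*}
Both series converge locally uniformly in $|\tau|<1/\Lambda$ and vanish at $\tau=0$. All these statements are uniform for $y\in D$ and for $x$ in bounded subsets of $\{x_3\geq0\}$.

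It remains to identify the coefficient of $\log\tau$. Taking the part of $H$ that is odd in $\gamma$ gives
$$\sum_{j\geq1}H_{2j-1}(\tau)\,\gamma^{2j-2}=-\frac{\sinh\gamma Z}\gamma\,J_0\big(|X|\sqrt{\gamma^2-\tau^2}\big).$$
We use this with $\gamma^2=-b\tau^2\upsilon=k^2b\upsilon$, so that $\gamma^2-\tau^2=k^2(1+b\upsilon)$. Together with \eqref{cat}, it yields
$$-\frac1{4\pi}\sum_{j\geq1}\mathsf r_j\,\tau^{2j}H_{2j-1}(\tau)=\frac b{16\pi}\,k^2S_k,$$
where
$$S_k=\frac8\pi\int_0^1\frac{\sinh\gamma Z}\gamma\,J_0\big(k|X|\sqrt{1+b\upsilon}\big)\sqrt{\upsilon(1-\upsilon)}\,d\upsilon .$$
This proves \eqref{split} and (i), with $p=4$, $c=b/(16\pi)$ and $A_0(x,y)=\Phi(x-y)$.

\emph{Case} (A), \emph{part} (ii). Let $\mu$ be the image of the probability measure $\frac8\pi\sqrt{\upsilon(1-\upsilon)}\,d\upsilon\,d\omega$ on $(0,1)\times\Sph^1$ under the map $\eta=\sqrt{1+b\upsilon}\,\omega$. It is invariant under rotations. Its support is the annulus with radii $1$ and $\sqrt a$, which has nonempty interior because $a\neq1$. Now $\gamma^2=k^2(|\eta|^2-1)$. Put
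$$\varphi^+(k,x,\eta)=e^{ik\eta\cdot x'}\cosh\gamma x_3,\qquad\varphi^-(k,x,\eta)=e^{ik\eta\cdot x'}\,\frac{\sinh\gamma x_3}\gamma .$$
These functions are entire. The addition formula for $\sinh$ gives
\begin{equation}\label{SA}
S_k(x,y)=\int\big[\varphi^+(k,x,\eta)\,\varphi^-(-k,y,\eta)+\varphi^-(k,x,\eta)\,\varphi^+(-k,y,\eta)\big]\,d\mu(\eta).
\end{equation}
The coefficient of $k^n$ in $\varphi^\pm$ is a polynomial in $(x,\eta)$. In $\eta$, it has degree at most $n$ and parity $(-1)^n$.

Consider the polynomials in $\eta$ of degree at most $j$ that are orthogonal in $L^2(\mu)$ to all polynomials of lower degree. They form a rotation invariant space of dimension $j+1$, and they have parity $(-1)^j$. Let $e_j(\eta)$ be a real orthonormal basis of this space, with $e_0=1$, and set
$$w_j=\begin{pmatrix}w_j^+\\w_j^-\end{pmatrix},\qquad w_j^\pm(k,x)=(ik)^{-j}\int\varphi^\pm(k,x,\eta)\,e_j(\eta)\,d\mu(\eta).$$
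As before, $w_j$ is entire and even in $k$, and its Taylor coefficients are polynomials in $x$. We apply the argument of \eqref{tail}, in $L^2(\mu)$, to each of the two terms of \eqref{SA}. This gives \eqref{graded}, with $\Theta_j$ as in \eqref{YA}.

Only the part of degree $j$ in $\eta$ of the coefficient of $k^j$ in $\varphi^\pm$ contributes to $w_j^\pm(0,x)$. To compute it, we may therefore replace $\gamma^2$ by $k^2|\eta|^2$. This gives the formulas \eqref{YA}, with
$$p_j(x')=\frac1{j!}\int(\eta\cdot x')^j\,e_j(\eta)\,d\mu(\eta).$$
The kernel $p_j(x')^Tp_j(y')$ is rotation invariant, because $\mu$ and the span of the entries of $e_j$ are. Finally, suppose that $\beta^Tp_j\equiv0$ for a real vector $\beta$. Then $\beta^Te_j$ is orthogonal to all polynomials of degree at most $j$, hence to itself, and so $\beta=0$. Thus the $j+1$ entries of $p_j$ are a basis of the homogeneous polynomials of degree $j$.
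\end{proof}

\end{document}
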